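\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rH}{\rho_{\mathbb{H}}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\begin{document}

\title{Hyperbolic zero packing, circular cells, and asymptotic variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm proved that the discrepancy density for hyperbolic zero packing
satisfies $\rH>3.21\times10^{-5}$. He has recently proposed the lower bound
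$\rho_*=0.052211\ldots$, which is the discrepancy of a circular cell. We prove
that $\rH>0.0515$. Together with his upper bound $0.052310\ldots$, this
determines the universal asymptotic variance, which is the leading coefficient
in the maximal dimension of quasicircles, to three decimal places:
$\Sigma^2\approx0.948$. For all configurations that are periodic under a
cocompact Fuchsian group we obtain the proposed constant $\rho_*$ itself, and
we show that the circular cell is optimal among convex Neumann cells. The
proofs rest on a pointwise inequality, valid up to a divergence, which compares
a holomorphic function with the circular cell that fits it to first order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
The unit disk is denoted by $\D$, and $\diff A=\pi^{-1}\diff x\diff y$.
Gradients, divergences, Laplacians and lengths of vectors refer to the
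hyperbolic metric of curvature $-1$, on $\D$ or on the upper half-plane. For a
function $w$ on $[0,1]$ we write $\av w=\int_0^1w(m)\diff m$.

\subsection{Hyperbolic zero packing and the main result}
For $f$ holomorphic in $\D$, put $\Phi_f(z):=((1-|z|^2)|f(z)|-1)^2$. The
\emph{minimal discrepancy density for hyperbolic zero packing} was defined by
Hedenmalm \cite{Hed} as
\[
\rH:=\liminf_{r\to1^-}\inf_f\frac{1}{\log\frac1{1-r^2}}
\int_{\D(0,r)}\Phi_f(z)\frac{\diff A(z)}{1-|z|^2},
\]
with $f$ ranging over the polynomials. The main theorem of \cite{Hed} is the
estimate
\[
3.21\times10^{-5}<\rH\le0.12087,
\]
whose upper half comes from examples of Astala, Ivrii, Per\"al\"a, and Prause
\cite{AIPP}. In \cite[Section 4]{Hed2}, Hedenmalm placed the zeros at the
centers of the regular $\{12,3\}$ tessellation. This configuration has
discrepancy $0.0523107\ldots$, so that
\begin{equation}\label{eq-upper}
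\rH<0.05232.
\end{equation}
Our main result is a lower bound within two percent of \eqref{eq-upper}.

\begin{thm}\label{thm-main}
We have that $\rH>0.0515$.
\end{thm}

The proof is completed in Section \ref{sec-below}.

\subsection{The circular cell and periodic configurations}
For $f(z)=z$, the function $(1-|z|^2)|f(z)|$ has vanishing normal derivative
along $|z|=1/\sqrt3$. We call $\D(0,1/\sqrt3)$ the \emph{circular cell}. For
the best constant multiple of $f$, the hyperbolic average of $\Phi_f$ over this
cell is
\[
\rho_*:=1-\tfrac43\big(3\sqrt3\log(2+\sqrt3)-6\big)^2=0.0522117\ldots.
\]
In \cite{Hed2}, the inequality $\rH\ge\rho_*$ is put forward as a conjectural
bound. It is supported there by a second variation calculation, which suggests
that the circular cell is optimal among Neumann cells. We prove the
corresponding inequality for periodic configurations and for convex cells.

\begin{thm}\label{thm-cell}
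Let $f$ be holomorphic in $\D$, and put $u=(1-|z|^2)|f|$. The hyperbolic
average of $\Phi_f$ over $\Omega$ is at least $\rho_*$ in each of the following
cases:

\noindent{\rm(a)} $\Omega=\D/\Gamma$ is a compact hyperbolic surface, and $u$ is
$\Gamma$-periodic;

\noindent{\rm(b)} $\Omega\Subset\D$ is a hyperbolically convex domain with
piecewise $C^2$-smooth boundary, on which $u$ is positive and has vanishing
normal derivative.
\end{thm}

The constant in (b) is attained by the circular cell. The constant in (a) is
within $10^{-4}$ of the best possible, by the $\{12,3\}$ example. We do not
prove the conjecture $\rH\ge\rho_*$ for arbitrary configurations: Theorem
\ref{thm-main} gives $98.6$ percent of that value.

\subsection{Asymptotic variance and the dimension of quasicircles}
Let $\Sigma^2$ be the supremum of
\[
\limsup_{r\to1^-}\frac{1}{2\pi\log\frac1{1-r^2}}
\int_{|z|=1}|g(rz)|^2|\diff z|
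\]
over all Bergman projections $g$ of functions in the unit ball of
$L^\infty(\D)$. By \cite{Hed} and \cite{Wenn}, $\Sigma^2=1-\rH$. Ivrii
\cite{Ivrii} showed that the maximal dimension of a $k$-quasicircle is
$D(k)=1+\Sigma^2k^2+\Ordo(k^{8/3-\epsilon})$ as $k\to0^+$, for each
$\epsilon>0$. So Theorem \ref{thm-main} and \eqref{eq-upper} have the following
consequence, in which the upper bounds are new.

\begin{cor}
We have that $0.9476<\Sigma^2<0.9485$, and
$1+0.9476\,k^2<D(k)<1+0.9485\,k^2$ for all small enough $k>0$.
\end{cor}

\subsection{The method and related work}
The lower bound in \cite{Hed} comes from a local estimate on small disks. We
construct instead a vector field $X$ such that the sum of $\Phi_f$ and the
divergence of $X$ is bounded below pointwise, as in the methods of calibrations
and Bellman functions. The field is built from the amplitude $b$ of the
circular cell that fits $u$ to first order at the given point. The function
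$\log b$ is a $P$-function in the tradition of Weinberger \cite{Wein}. Using
the radius of a model solution as a coordinate is reminiscent of the
pseudo-radial functions of Borghini and Mazzieri \cite{BM}. For Coulomb
energies, lower bounds by a round cell go back to Lieb and Narnhofer \cite{LN}.

The average that defines $\rH$ is not M\"obius invariant, because its weight
singles out a direction at each point. This is why Theorem \ref{thm-main} needs
a more elaborate field than Theorem \ref{thm-cell}, and why something is lost.

\subsection{Structure of the paper}
Section \ref{sec-ident} contains the divergence identities. In Section
\ref{sec-radial} we study radial fields and prove Theorem \ref{thm-cell}. The
field for the weighted problem is constructed in Section \ref{sec-field}. In
Section \ref{sec-below} we verify the resulting inequality for explicit
functions, and integrate it.

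\section{Identities for the comparison with a circular cell}\label{sec-ident}

\subsection{The profile of the circular cell}
For $0\le m\le1$ we use the notation
\[
c=2-m,\qquad S=(1-m)(3-m),\qquad s=\sqrt S,\qquad N=3-2m,\qquad
\omega=\frac{3\sqrt3\,s}{(3-m)^2}.
\]
Primes denote derivatives in $m$. We note that
\[
c^2-S=1,\qquad s'=-c/s,\qquad N=S+cm,\qquad (m/s)'=N/s^3,\qquad
\omega'/\omega=-m/S.
\]
On the circular cell, let $c$ be the hyperbolic cosine of the distance to the
origin. Then $m$ runs from $1$ at the center to $0$ at the boundary, normalized
area becomes $\diff m$, and $\omega=\frac{3\sqrt3}2|z|(1-|z|^2)$. Moreover,
$|\nabla\log\omega|=m/s$. Integration gives
\begin{equation}\label{eq-means}
\av\omega=3\sqrt3\log(2+\sqrt3)-6=0.843113966\ldots,\qquad
\int_0^m\omega^2=\frac{3mN}{(3-m)^2},\qquad \av{\omega^2}=\frac34.
\end{equation}
We fix an amplitude $a>0$, to be chosen later, and put
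\[
K:=a\av\omega,\qquad\kappa:=1/(4K).
\]

\subsection{The local amplitude}
Let $F\not\equiv0$ be holomorphic in the upper half-plane, with variable
$\zeta=x+\imag y$. Put $u=y|F|$ and $v=\log u$, so that $\Delta v=-1$ off the
zeros of $F$. Under a Cayley transform, the functions $(1-|z|^2)|f|$ take this
form. We write $p=|\nabla v|$ and define functions $m$ and $b$ by
\[
p=m/s,\qquad u=a\,b\,\omega(m).
\]
Explicitly,
\begin{equation}\label{eq-mb}
m=\frac{3p}{2p+\sqrt{p^2+3}},\qquad
b=\frac{(3-m)^2}{9\sqrt3\,a}\Big(2up+\sqrt{(up)^2+3u^2}\Big).
\end{equation}
The deviation from a circular cell is measured by
\begin{equation}\label{eq-Z}
Z:=\nabla\log b=\nabla v+\frac mS\nabla m=\nabla v+\frac S{2N}\nabla(p^2).
\end{equation}
The set $\{p=0\}$ has area zero, as $v$ is real-analytic and nonconstant.
Off this set and the zeros of $F$, we identify tangent vectors with complex
numbers by letting $\nn=\nabla v/p$ correspond to $1$. The unit vector
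$\nabla\log y$ then becomes a unimodular number $e=\cos\theta+\imag\sin\theta$.
We put
\[
\partial=\nabla_{\nn}-\imag\nabla_{\imag\nn},\qquad
\tau=\dv\nn+\imag\dv(\imag\nn),
\]
where $\partial$ acts on complex-valued functions. Then
$\dv A=\re(\partial A+\bar\tau A)$ for any field $A$.

\begin{lem}\label{lem-struct}
With $\Theta:=2(3-m)S/(Nm^2)$, we have that
\[
\nabla m=-s+\frac SmZ,\qquad \tau=\frac cs-\frac N{m^2}Z,\qquad
\partial e+\bar\tau e=-1,\qquad
\partial Z+\bar\tau Z=\Theta|Z|^2-\frac{6s}{Nm}\re Z.
\]
\end{lem}

\begin{proof}
The first formula is \eqref{eq-Z}. If $A$ is a gradient, then $\dv(\imag A)=0$,
and so $\partial A+\bar\tau A=\dv A$. With $A=e$ this is the third formula.
With $A=\nabla v=p$ it gives $\tau=-(1+\nabla p)/p$, which is the second
formula because $\nabla p=Ns^{-3}\nabla m$. Finally, the Gauss equation for the
frame $(\nn,\imag\nn)$ says that $\dv\tau$ is minus the curvature. Hence
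\[
1=\frac1{s^3}\Big(\frac Sm\re Z-s\Big)+\frac cs\Big(\frac cs-\frac N{m^2}\re Z\Big)
+\frac{2(3-m)}{m^3}\Big(\frac Sm|Z|^2-s\re Z\Big)-\frac N{m^2}\dv Z.
\]
Since $c^2-1=S$ and $cN-m=2S$, this simplifies to the last formula.
\end{proof}

\subsection{The divergence identities}
The divergence with respect to the measure $\diff x\diff y/y$ is
\[
\Dv A:=y^{-1}\dv(yA)=\re(\partial A+\bar\tau A+\bar eA).
\]
For real $A=A(m)$ and integers $j$, we define four linear operations:
\begin{align*}
\mathbf D(Ae^j)&=\Big((1-j)\frac csA-sA'\Big)\cos j\theta+(1-j)A\cos(j-1)\theta,\\
\mathbf L_n(Ae^j)&=\Big(nA+\frac SmA'+(j-1)\frac N{m^2}A\Big)e^j,\\
\mathbf M(Ae^j)&=-\Big(sA'+j\frac csA\Big)e^{-j}+(1-j)Ae^{1-j}
-\frac{3s}{Nm}A(e^j+e^{-j}),\\
\mathbf Q(Ae^j)&=\Big(\Big(\Theta+2+j\frac N{m^2}\Big)A+\frac SmA'\Big)\cos j\theta.
\end{align*}
By Lemma \ref{lem-struct}, we have $\partial b=b\bar Z$,
$\partial m=-s+S\bar Z/m$, and $\partial e^j=-j(\bar\tau+\bar e)e^j$. So if $U$
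is a finite sum of terms $Ae^j$, the product rule gives
\begin{equation}\label{eq-div}
\Dv(b^nU)=b^n\big\{\mathbf DU+\re(\bar Z\,\mathbf L_nU)\big\},\qquad
\Dv(b^2UZ)=b^2\big\{\re(\bar Z\,\mathbf MU)+|Z|^2\mathbf QU\big\}.
\end{equation}
Given three such sums $U,V,W$, we form the vector field
\begin{equation}\label{eq-X}
X:=b^2(U+WZ)+(b^2-b)V,
\end{equation}
and the following functions of $(m,\theta)$, which do not depend on $F$:
\begin{equation}\label{eq-coeff}
\begin{gathered}
\Lambda=a^2\omega^2-2a\omega+K+\mathbf DU,\qquad
\varrho=2a\omega-2K+\mathbf DV,\qquad \ell=\mathbf L_1V,\\
R=\mathbf L_2U+V+\mathbf MW-2\kappa\varrho\ell,\qquad q=\mathbf QW.
\end{gathered}
\end{equation}

\begin{lem}\label{lem-square}
Wherever $u>0$ and $p>0$, we have that
\[
(u-1)^2-(1-K)+\Dv X\ge
b^2\big\{\Lambda-\kappa\varrho^2+\re(\bar ZR)+(q-\kappa|\ell|^2)|Z|^2\big\}.
\]
If $U,V,W$ depend on $m$ only, the same holds with $\dv$ in place of $\Dv$,
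provided the terms $A\cos\theta$ in $\mathbf DA$ and $Ae$ in $\mathbf MA$ are
omitted.
\end{lem}

\begin{proof}
Put $\xi=1-1/b$. By \eqref{eq-div}, the left-hand side is $b^2$ times
\[
\Lambda+\re\big(\bar Z(\mathbf L_2U+V+\mathbf MW)\big)+q|Z|^2
+\xi\big(\varrho+\re(\bar Z\ell)\big)+K\xi^2 .
\]
The sum of the last two terms is at least $-\kappa(\varrho+\re(\bar Z\ell))^2$,
and the inequality follows. For $j=0$, the omitted terms are exactly those that
come from $\Dv A-\dv A=\re(\bar eA)$.
\end{proof}

\subsection{Zeros and critical points}
We call $U,V,W$ \emph{admissible} if their coefficients are bounded and smooth
on $[0,1)$, and vanish at $m=0$, with the possible exception of the
coefficients of $e^1$ in $U$ and $V$.

\begin{lem}\label{lem-reg}
If $U,V,W$ are admissible, then $X$ is locally Lipschitz off the zeros of $F$,
and
\[
|X|\le C(1+\mathcal J^2),\qquad
\mathcal J:=y|F|+y^2|\partial_\zeta F|+y^3|\partial^2_\zeta F|,
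\]
where $C$ is independent of $F$.
\end{lem}

\begin{proof}
By \eqref{eq-mb} and \eqref{eq-Z}, $m$, $b$ and the vector field $Z$ are
locally Lipschitz off the zeros. The vector $A(m)e$ does not involve the
direction of $\nabla v$. Every other term of $U,V,W$ is a smooth function of
this direction, times a smooth function of $p$ which vanishes at $p=0$. It is
therefore a locally Lipschitz function of $\nabla v$. This proves the first
assertion.

Next, \eqref{eq-mb} expresses $b$ as a function of $(u,up)$ which is
homogeneous of degree one and smooth on the closed quadrant minus the origin,
hence Lipschitz. As $u=|yF|$ and $up=|y^2\partial_\zeta F-\imag yF|$, we get
$b+|\nabla b|\le C\mathcal J$. Since $b^2Z=b\nabla b$, the bound follows.
\end{proof}

In particular, the flux of $X$ through a small circle around a zero tends to
$0$ with the radius. So neither zeros nor critical points contribute when we
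integrate by parts.

\section{Radial fields and periodic configurations}\label{sec-radial}

\subsection{Radial fields}
Let $w$ be continuous on $[0,1]$ and smooth on $[0,1)$. We put
\[
\alpha=\frac1m\int_0^mw-\av w,\qquad
\mathbf E_0w=\frac{m\alpha}s,\qquad
\mathbf Ew=\mathbf E_0w+e\int_0^m\frac{m\alpha}S,\qquad
\mathbf T_nw=n\frac{m\alpha}S+\alpha'.
\]
The coefficients of $\mathbf Ew$ are bounded, because $\alpha=\Ordo(1-m)$. From
the definitions,
\begin{equation}\label{eq-E}
\mathbf D\mathbf Ew=\av w-w,\qquad
\mathbf L_n\mathbf Ew=s\,\mathbf T_nw+e\Big(\alpha(0)+\int_0^m\mathbf T_nw\Big).
\end{equation}
Two cases are of special interest. By \eqref{eq-means},
\begin{equation}\label{eq-T2}
\mathbf T_2(\omega^2)=-\frac{m\omega^2}{18}
=\frac1{18}\sum_{j\ge0}(j^2-1)3^{-j}m^{j+1}.
\end{equation}
The other case is the function
$\lambda:=-\mathbf T_1(2a\omega)=\sum_{j\ge1}\lambda_jm^j$.

\begin{lem}\label{lem-lambda}
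We have $S\lambda=2a(\av\omega-\frac23)m-\sum_{j\ge2}t_jm^j$, with all $t_j>0$.
The sequence $(\lambda_j)$ is positive and decreasing, $\lambda(1)=K$, and
\[
\av\lambda=2a\Big(1-\av\omega-\av\omega\log\tfrac32
+2\sum_{j\ge0}3^{-j}(2j+3)^{-2}\Big)=2a\times0.069640\ldots.
\]
\end{lem}

\begin{proof}
Write $\omega=1-\sum_{j\ge2}d_jm^j$. The equation $S\omega'=-m\omega$ gives
\begin{equation}\label{eq-d}
d_1=0,\qquad d_2=\tfrac16,\qquad 3(j+1)d_{j+1}=j(4d_j-d_{j-1})\quad(j\ge2).
\end{equation}
Thus $d_3/d_2=8/9$ and $d_4/d_3=23/32$, and by induction
$d_{j+1}\ge\frac23d_j>0$ for all $j\ge2$. Expanding $S\lambda$ and using
\eqref{eq-d}, we find the stated linear term, and
\begin{equation}\label{eq-t}
t_j=2a\Big(\frac{6(j+1)}{j(j+2)}d_{j+1}-\frac4{j+1}d_j\Big)>0.
\end{equation}
For $w=2a\omega$ we have $\alpha(1)=0$ and $\alpha'(1)=-2K$, whence
$\lambda(1)=K$. So $S\lambda$ vanishes at $1$, and division by $1-m$ gives
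$3\lambda_j-\lambda_{j-1}=\sum_{i>j}t_i$, which is positive and decreasing. As
$\lambda_2<\lambda_1$, induction shows that the same is true of $\lambda_j$.

Finally, $\av\lambda=\alpha(0)-\av{m\alpha/S}$. In the variable
$t=(1-m)/(3-m)\in[0,\frac13]$ we have $\diff m/S=-\diff t/(2t)$ and
\[
\frac{m\alpha}{2a}=\av\omega\frac{2t}{1-t}
-3\sqrt3\sum_{j\ge0}\frac{t^{j+3/2}}{j+3/2}.
\]
Termwise integration gives the value of $\av\lambda$.
\end{proof}

For $h$ with $h(0)=0$, the equation $\gamma'+6\gamma/(Nm)=h$ has the solution
\[
\gamma=\mathbf Gh:=\frac{N^2}{m^2}\int_0^m\frac{m^2}{N^2}h.
\]
It satisfies
\begin{equation}\label{eq-G}
\mathbf M\gamma=-sh+\gamma e,\qquad
\mathbf Q\gamma=\frac{Sh}m+2\Big(1-\frac S{Nm}\Big)\gamma.
\end{equation}

\begin{lem}\label{lem-G}
If $h=\sum_{j\ge1}h_jm^j$ with $h_j\ge0$, then $0\le\mathbf Gh\le\int_0^mh$ and
$\mathbf Q\mathbf Gh\ge\frac23Sh/m$.
\end{lem}

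\begin{proof}
The first assertion holds because $m/N$ increases. It implies
$\mathbf Gh\le mh/2$. Now use \eqref{eq-G}, noting that $S\le Nm$ for
$m\ge\frac35$, while $N\ge3m$ for $m\le\frac35$.
\end{proof}

\subsection{The estimate for periodic configurations and convex cells}

\begin{proof}[Proof of Theorem \ref{thm-cell}]
We may assume $f\not\equiv0$. Take $a=\frac43\av\omega$, so that
$K=\frac34a^2=1-\rho_*$, and put
\[
U=\mathbf E_0(a^2\omega^2-2a\omega),\qquad V=\mathbf E_0(2a\omega),\qquad
W=\mathbf Gh,\qquad h=\lambda-\tfrac1{18}a^2m\omega^2.
\]
These are admissible. We use the unweighted form of Lemma \ref{lem-square}. By
\eqref{eq-E}, \eqref{eq-T2} and \eqref{eq-G}, we have $\Lambda=\varrho=R=0$ and
$\ell=-s\lambda$. Since $\lambda_1>0.1322$ and $a^2/18<0.0703$, the function
$h$ has nonnegative coefficients and $h\ge0.46\lambda$. By Lemmas
\ref{lem-lambda} and \ref{lem-G},
\[
q\ge0.3\,S\lambda\ge\frac{S\lambda^2}{4K}=\kappa|\ell|^2.
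\]
Hence $(u-1)^2+\dv X\ge\rho_*$ almost everywhere.

In case (a), $X$ is $\Gamma$-invariant, being defined in terms of $u$ and the
metric alone. So $\dv X$ integrates to zero. In case (b), let $\nu$ be the
outer normal and $k_g\ge0$ the geodesic curvature of $\partial\Omega$. Since
$\nabla v$ is tangent to $\partial\Omega$, we have
$\nabla_\nu(p^2)=-2k_gp^2$. By \eqref{eq-Z}, the normal component of $X$ is
$-b^2WSk_gp^2/N\le0$. So the integral of $\dv X$ is nonpositive.
\end{proof}

\section{A vector field for the weighted problem}\label{sec-field}

With the weight present, radial fields leave a term in $R$ which is a multiple
of $e$. We now add angular terms to make $R$ small. Our aim is the inequality
$|R|^2\le4(q-\kappa|\ell|^2)(\Lambda-\kappa\varrho^2)$.

\subsection{The definition of the field}
From now on,
\[
a=1.12499,\qquad K=0.9484947\ldots,\qquad
\delta:=\tfrac34a^2-K=7.0709\ldots\times10^{-4}.
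\]

\noindent{\sc The field $V$.} Let $\beta_1=-10^{-3}(6m^3+50m^4)$ and
$\beta_2=10^{-3}(18m^2+40m^3)$, and put
\[
V=\mathbf E(2a\omega)+(c_1+\beta_1)e+s\beta_2e^2 .
\]
For any function $\psi$ of $m$,
\begin{equation}\label{eq-mono}
\begin{aligned}
\mathbf D(s^{j-1}\psi e^j)&=-s^j\psi'\cos j\theta-(j-1)s^{j-1}\psi\cos(j-1)\theta,\\
\mathbf L_n(s^{j-1}\psi e^j)&=s^{j-1}\big\{n\psi+Sm^{-2}(m\psi'+(j-1)\psi)\big\}e^j.
\end{aligned}
\end{equation}
Hence $\varrho=sP_1\cos\theta-SP_2\cos2\theta$ and
$\ell=\ell_0+\ell_1e+\ell_2e^2$, where $\ell_0=-s\lambda$, $\ell_2=sl$, and
\begin{gather*}
P_1=10^{-3}\cdot160m^3,\qquad P_2=10^{-3}(36m+120m^2),\qquad
l=10^{-3}(162+264m-568m^2+200m^3),\\
\ell_1=10^{-3}(90-54m-528m^2+776m^3-250m^4)-\int_0^m\lambda.
\end{gather*}
Here the constant $c_1$ has been chosen to make $\ell_1(0)=0.09$.
\medskip

\noindent{\sc The field $U$.} Put
\[
\Lambda_*=10^{-3}(0.95\,m^2S+c_*m^{12}),\qquad
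\Lambda_0=\tfrac\kappa2(SP_1^2+S^2P_2^2)+\Lambda_*,
\]
where $c_*$ is determined by $\av{\Lambda_0}=\delta$. The first term of
$\Lambda_0$ has mean $3.8459\ldots\times10^{-4}$, and $\av{m^2S}=\frac15$, so
$c_*=1.722\ldots$. Define polynomials $\psi_j$ by $\psi_j(0)=0$ and
\[
\psi_4'=-\tfrac\kappa2P_2^2,\qquad\psi_3'=\kappa P_1P_2-3\psi_4,\qquad
\psi_2'=-\tfrac\kappa2P_1^2-2\psi_3,\qquad\psi_1'=\kappa SP_1P_2-\psi_2 .
\]
With a constant $c_2$ to be chosen below, let
\[
U=\mathbf E(a^2\omega^2-2a\omega-\Lambda_0)+c_2e+\sum_{j=1}^4s^{j-1}\psi_je^j.
\]
Expanding $\varrho^2$ in cosines, we see from \eqref{eq-E} and \eqref{eq-mono}
that
\begin{equation}\label{eq-Lambda}
\Lambda-\kappa\varrho^2=\Lambda_*.
\end{equation}

\noindent{\sc The field $W$.} With four functions $g,\chi,\gamma,\phi$ of $m$,
we put
\[
W=\gamma+s(3\phi+\chi)e-s(3\phi+Nm\phi'+\chi)e^{-1}-SNg\,e^2.
\]
We abbreviate
\begin{gather*}
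\hat\psi_j=2\psi_j+Sm^{-2}\big(m\psi_j'+(j-1)\psi_j\big),\qquad
J=\int_0^m\big(\lambda-\tfrac1{18}a^2m\omega^2-\mathbf T_2\Lambda_0\big),\\
\mathbf A\phi=\big(S(3\phi+Nm\phi')\big)'+3S\phi'.
\end{gather*}
Then \eqref{eq-coeff} gives $R=\sum_{j=-2}^4R_je^j$, with
\begin{align*}
R_{-2}&=s^3\{N(g'+g/m)-\kappa P_2\lambda\},\\
R_{-1}&=S\{Ng+\kappa P_1\lambda+\kappa P_2\ell_1-\chi'\},\\
R_0&=s\{J'+\kappa SP_2l-\kappa P_1\ell_1-\gamma'-6\gamma/(Nm)\},\\
R_1&=c_3+\mathbf A\phi+J+\gamma+\beta_1+(S\chi)'+\hat\psi_1+\kappa SP_1(\lambda-l),\\
R_2&=-sr_2,\qquad r_2=6\phi+2Nm\phi'+2\chi-\beta_2-3Sg/m-\hat\psi_2
 +\kappa SP_2\lambda+\kappa P_1\ell_1,\\
R_3&=Sr_3,\qquad\ \ r_3=\hat\psi_3+\kappa P_2\ell_1-\kappa P_1l,\\
R_4&=s^3r_4,\qquad\, r_4=\hat\psi_4+\kappa P_2l
 =10^{-6}\kappa m(1944+11448m+5184m^2-24600m^3+9600m^4).
\end{align*}
The constant $c_3$ can be given any value through the choice of $c_2$.
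Moreover, $q=q_0+q_1\cos\theta+q_2\cos2\theta$, with
\begin{gather*}
q_0=\mathbf Q\gamma,\qquad q_1=sNB,\qquad
q_2=-S\{6Scg/m^2+2Ng+S(Ng)'/m\},\\
B=m^{-2}\{6\phi+2\chi-(1-m)(3-5m)m\phi'-Sm(m\phi')'\}.
\end{gather*}

We choose the four functions in the following order. The functions
$g,\chi,\phi$ are polynomials of degree $16$ which vanish at $0$, and the
$\Ordo$-terms refer to $m\to0$.
\begin{enumerate}
\item[(i)] $g$ is determined by $R_{-2}=\Ordo(m^{16})$.
\item[(ii)] $\chi$ is determined by $R_{-1}=\Ordo(m^{16})$.
\item[(iii)] $\gamma=\mathbf Gh$ with $h=J'+\kappa SP_2l-\kappa P_1\ell_1+Sr_4$,
so that $R_0=-R_4$.
\item[(iv)] $\phi$ and $c_3$ are determined by $\phi'(0)=0.0017$ and
$R_1+R_3=\Ordo(m^{16})$.
\end{enumerate}
The resulting $U,V,W$ are admissible. The reason for (iii) and (iv) is that
they make $R_3$ and $R_4$ act perpendicularly to the main term $R_2$:
\begin{equation}\label{eq-Rsplit}
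R=e^2\big(R_2+2\imag R_3\sin\theta+2\imag R_4\sin2\theta\big)
+(R_1+R_3)e+R_{-1}e^{-1}+R_{-2}e^{-2}.
\end{equation}

\subsection{The Taylor coefficients}
\emph{Until the end of Subsection \ref{subsec-pointwise}, we measure
$\lambda,\ell,R,q,\Lambda_*$, and the other small functions of the previous
subsection, in units of $10^{-3}$.} Thus $P_1=160m^3$ and $\phi'(0)=1.7$.
Accordingly, $\kappa$ now stands for
$10^{-3}/(4K)=2.635755\ldots\times10^{-4}$. This leaves the relations among
these functions, and the inequality we aim for, unchanged.

Let $G$ be the Taylor polynomial of $\gamma/N$ of degree $16$, and put
\[
\tilde q_0=\mathbf Q(NG),\qquad \sigma=R_1+R_3-c_3-\mathbf A\phi.
\]
The coefficients of $\lambda$ are found from \eqref{eq-d} and \eqref{eq-t}.
Those of $G$ and $\phi$ are found from $(3j+6)G_j=h_{j-1}+2jG_{j-1}$, from
$\phi_1=1.7$, and from
\[
9(j+1)(j+3)\phi_{j+1}=(18j^2+42j+12)\phi_j-(11j^2+6j-11)\phi_{j-1}
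+2(j-2)(j+1)\phi_{j-2}-\sigma_j
\]
for $1\le j\le15$. Table \ref{tab-1} lists the results, to within one unit in
the last place.

\begin{table}[ht]
\scriptsize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|rrrrrrr|rrrr}
$j$&$\lambda$&$g$&$\chi$&$h$&$G$&$\sigma$&$\phi$&$r_2$&$r_3$&$\tilde q_0$&$B$\\
\hline
0&0&0&0&0&0&0&0&0&0&197.16&1.71\\
1&132.334&0&0&65.718&0&5.124&1.70000&20.400&0.854&51.43&11.67\\
2&93.113&0&0.4270&115.721&5.4765&53.986&1.62883&8.198&3.103&$-$201.13&$-$8.09\\
3&63.373&0.1046&0.7781&59.597&9.9053&$-$22.521&1.06043&$-$14.025&$-$5.239&$-$21.36&$-$4.18\\
4&47.904&0.3938&$-$1.7580&13.924&7.7133&10.483&0.84072&1.902&$-$11.003&509.45&61.59\\
5&39.110&0.4158&$-$1.0343&161.002&4.3361&205.896&0.68294&$-$2.754&16.201&$-$738.28&$-$44.98\\
6&33.120&0.3547&4.2378&$-$23.122&8.8765&$-$248.273&0.10196&6.878&$-$6.602&467.73&12.68\\
7&28.508&0.2855&$-$0.7992&46.153&3.7462&119.115&0.17781&0.940&$-$0.365&$-$149.28&2.33\\
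8&24.774&0.2266&0.2253&26.829&3.5364&$-$11.897&0.12312&1.595&$-$0.251&17.74&1.98\\
9&21.700&0.1799&0.1675&22.774&2.7420&3.245&0.08510&1.104&$-$0.183&$-$0.73&1.68\\
10&19.154&0.1435&0.1300&19.770&2.1559&2.495&0.05919&0.788&$-$0.139&$-$5.37&1.44\\
11&17.036&0.1152&0.1031&15.846&1.7231&2.005&0.04158&0.578&$-$0.108&6.07&1.18\\
12&15.262&0.0931&0.0830&15.558&1.3619&1.415&0.02949&0.429&$-$0.085&$-$2.70&1.06\\
13&13.764&0.0759&0.0676&13.919&1.1326&1.414&0.02123&0.330&$-$0.069&$-$0.38&0.94\\
14&12.490&0.0624&0.0558&12.586&0.9507&1.196&0.01538&0.246&$-$0.056&$-$0.35&0.85\\
15&11.398&0.0518&0.0465&11.466&0.8060&1.030&0.01115&0.178&$-$0.046&$-$102.21&5.91\\
16&10.454&0.0434&0.0392&&0.6900&&0.00804&&$-$0.039&110.12&$-$2.70\\
17&&&&&&&&&&$-$27.60&
\end{tabular}
\medskip
\caption{The coefficients of $m^j$, in units of $10^{-3}$.}
\label{tab-1}
\end{table}

\subsection{The remainders}
Let $\tilde\lambda,\tilde r_2,\tilde r_3$ be the Taylor polynomials of
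$\lambda,r_2,r_3$ of degree $15$. By Lemma \ref{lem-lambda} and Table
\ref{tab-1},
\begin{equation}\label{eq-tails}
0<\lambda_j\le10.46\quad(j\ge16),\qquad
\sum_{j\ge16}\frac{\lambda_j}{j+1}\le7.47,\qquad
\sum_{j\ge12}\frac{\lambda_j}{j+1}\le11.17,\qquad
\sum_{j\ge13}t_j\le28.76.
\end{equation}

\begin{lem}\label{lem-rem}
For $0\le m<1$, we have that $q_0\ge\tilde q_0$,
\[
-1.6\,m^{16}\le r_2-\tilde r_2\le0.6\,m^{16},\qquad
|r_3-\tilde r_3|\le\frac{0.04\,m^{16}}{1-m},
\]
and
\[
|R_{-2}|+|R_{-1}|+|R_1+R_3|\le(32-17.3m)m^{16}.
\]
\end{lem}

\begin{proof}
In $-\frac1{18}a^2m\omega^2-\mathbf T_2\Lambda_0$, the coefficients of order at
least $16$ are positive and have sum less than $0.005$. This follows from
\eqref{eq-T2} and the fact that the second term has coefficients
$(0.132\ldots)3^{12-j}$ for $j\ge12$. The coefficients of $-\kappa P_1\ell_1$
of order at least $16$ are positive too, with sum at most $0.48$. Therefore
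\[
\gamma-NG=\mathbf G\Big(34G_{16}m^{16}+\sum_{j\ge16}h_jm^j\Big)
\]
falls under Lemma \ref{lem-G}. This gives $q_0\ge\tilde q_0$ and
$0\le\gamma-NG\le8.88\,m^{17}$.

The terms of order at least $16$ in $r_2$ are $(0.594-0.644m)m^{16}$ (to three
decimals) from $\phi,\chi,g$, together with the tails of $\kappa SP_2\lambda$
and $\kappa P_1\ell_1$. These tails have negative coefficients, with sums at
least $-1.05$ and $-0.48$. The tail of $r_3$ is that of $\kappa P_2\ell_1$,
whose coefficients lie in $[-0.04,0]$. This proves the bounds for $r_2$ and
$r_3$.

The coefficients of $\kappa P_2\lambda$ of order at least $16$ lie in
$[0,0.51]$, and $34g_{16}<1.48$. The coefficients of $R_{-1}/S$ have modulus at
most $0.6$. Hence
\[
|R_{-2}|\le s(3-m)\big(1.48(1-m)+0.51\big)m^{16},\qquad
|R_{-1}|\le0.6(3-m)m^{16}.
\]
To two decimals, the contributions of $\mathbf A\phi$, $(S\chi)'$, $NG$ and
$J_{16}m^{16}$ to $m^{-16}(R_1+R_3)$ are, respectively,
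\[
-17.51+20.26m-4.89m^2,\qquad-1.88+0.71m,\qquad0.46-1.38m,\qquad0.71.
\]
The contributions of the rest of $J$, of $\gamma-NG$, of $\kappa SP_1\lambda$
and of $R_3$ lie, respectively, in $[0,7.48]$, $[0,8.88]$, $[-1.22,0]$ and
$[0,0.14]$. Thus
\[
-19.5+19.6m-4.9m^2\le m^{-16}(R_1+R_3)\le13,
\]
and so $|R_1+R_3|\le(19.5-6.5m)m^{16}$. We add the three bounds, divide by
$m^{16}$, and use $s\le(4-3m)/\sqrt5$. The result is a convex function, which
is less than $32$ at $m=0$ and less than $14.7$ at $m=1$.
\end{proof}

By \eqref{eq-Rsplit} and Lemma \ref{lem-rem},
\begin{equation}\label{eq-M}
|R|\le msM+(32-17.3m)m^{16},\qquad
M:=\Big\{\Big(\frac{r_2}m\Big)^2+4\Big(\frac{|R_3|+|R_4|}{ms}\Big)^2\Big\}^{1/2}.
\end{equation}

\section{The proof of the estimate from below}\label{sec-below}

\subsection{The pointwise estimate}\label{subsec-pointwise}
We need an upper bound for $M$ and a lower bound for
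\[
q_*:=\min_\theta\,(q-\kappa|\ell|^2).
\]

\begin{table}[ht]
\footnotesize
\begin{tabular}{c|rrr|rrr|rrr|rr}
$m$&$r_2/m$&$R_3/(ms)$&$R_4/(ms)$&$\tilde q_0$&$q_1$&$q_2$&$\ell_0$&$\ell_1$&$\ell_2$&$M^\sharp$&$q^\flat$\\
\hline
0&20.40&1.48&1.54&197.2&8.9&0&0&90&281&22.2&160\\
0.1&21.08&1.78&2.14&200.3&12.6&$-$2.1&$-$23&79&296&23.4&164\\
0.2&21.49&1.80&2.51&199.8&14.7&$-$4.1&$-$46&61&290&24.1&161\\
0.3&21.64&1.56&2.62&196.5&15.7&$-$5.6&$-$69&38&269&24.1&158\\
0.4&21.56&1.12&2.48&191.3&16.4&$-$6.5&$-$92&14&237&23.7&153\\
0.5&21.31&0.58&2.14&184.9&17.1&$-$6.6&$-$115&$-$9&198&22.9&149\\
0.6&20.98&0.01&1.67&177.5&17.8&$-$6.0&$-$136&$-$31&156&22.1&143\\
0.7&20.78&$-$0.52&1.16&169.0&18.2&$-$4.9&$-$156&$-$50&114&21.9&136\\
0.8&21.10&$-$0.93&0.67&158.2&17.8&$-$3.3&$-$171&$-$68&74&22.2&127\\
0.9&22.64&$-$1.12&0.27&141.6&15.5&$-$1.5&$-$170&$-$88&39&23.7&114\\
\hline
2nd derivative&300&100&30&1600&800&100&8000&1200&2700&&\\
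total error&0.75&0.2&0.05&2.1&1.1&0.2&19.5&3.5&4&&
\end{tabular}
\medskip
\caption{Values and interpolation errors on $[0,0.9]$, in units of $10^{-3}$.}
\label{tab-2}
\end{table}

\begin{lem}\label{lem-outer}
Let $M^\sharp$ and $q^\flat$ be the piecewise linear interpolants of the last
two columns of Table \ref{tab-2}. Then $M\le M^\sharp$ and $q_*\ge q^\flat$ on
$[0,0.9]$.
\end{lem}

\begin{proof}
The first nine columns are computed with $\tilde\lambda,\tilde r_2,\tilde r_3$
in place of $\lambda,r_2,r_3$. Each of them then represents an explicit
polynomial $\pi$, or a product $s\pi$, for which
$(s\pi)''=s\pi''-2c\pi'/s-\pi/s^3$. The penultimate row bounds the moduli of
their second derivatives on $[0,0.9]$. The error of linear interpolation is at
most $1/800$ times this bound. By \eqref{eq-tails} and Lemma \ref{lem-rem}, the
truncation errors in $r_2/m$, $R_3/(ms)$, $\ell_0$, $\ell_1$ on this interval
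are at most $0.33$, $0.04$, $8.9$, $1.25$, respectively. Adding the rounding
errors, we get the last row.

At each node, $M^\sharp$ dominates the expression for $M$ formed from the
moduli of the first three entries, increased by their total errors. By
convexity, $M\le M^\sharp$ between the nodes.

The expression $\tilde q_0+q_1\cos\theta+q_2\cos2\theta-\kappa|\ell|^2$ is a
quadratic polynomial in $\cos\theta$, since
\[
|\ell|^2=\big(\ell_1+(\ell_0+\ell_2)\cos\theta\big)^2+(\ell_2-\ell_0)^2\sin^2\theta.
\]
With the tabulated entries, its minimum is at least $q^\flat+9.3$ at each node.
As it is concave in the six entries, the same holds for their interpolants.
These have $|\ell|\le398$. Passing from the interpolants to the true functions
therefore costs at most $2.1+1.1+0.2+\kappa(2\cdot398\cdot27+27^2)<9.3$.
Finally, $q_0\ge\tilde q_0$.
\end{proof}

\begin{lem}\label{lem-inner}
For $0.9\le m<1$, we have $M^2\le\big(27.4-41(1-m)\big)^2+4.6^2$ and
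\[
q_*\ge110.2+313(1-m)-13S-\max\big\{\kappa(355+86s)^2,\ \kappa(263+86s)^2+46s\big\}.
\]
\end{lem}

\begin{proof}
We read off the following facts on $[0.9,1]$ from Table \ref{tab-1}. The
polynomial $\tilde r_2/m$ is convex and increases from $22.63\ldots$ to
$26.78\ldots$. The polynomial $\tilde q_0$ is concave, with end values above
$141.5$ and $110.2$. Also,
\[
0\le NB\le46,\qquad|q_2|\le13S,\qquad0\le l\le86,\qquad0\le R_4/(ms)\le0.27.
\]
The functions $r_3/m$ and $\ell_1$ are negative and decreasing there, and the
value of $\av\lambda$ gives $r_3(1)>-4.4$ and $\ell_1(1)>-123$. Together with
Lemma \ref{lem-rem}, this yields the bound for $M$.

By Lemma \ref{lem-lambda}, $\lambda$ increases and $S\lambda$ decreases on
$[0.9,1]$. By \eqref{eq-tails}, $\lambda(0.9)\le391$ and $\lambda(0.95)\le548$,
while $\lambda(1)\le949$. Treating $[0.9,0.95]$ and $[0.95,1]$ separately, we
find that $\ell_0^2=(S\lambda)\lambda\le232^2$. If $\cos\theta\ge0$, then
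$q_1\cos\theta\ge0$ and $|\ell|\le355+86s$. If $\cos\theta<0$, then
$|\ell_0+\ell_1e|^2\le\ell_0^2+\ell_1^2\le263^2$, because $\ell_0\ell_1\ge0$.
The bound for $q_*$ follows.
\end{proof}

\begin{prop}\label{prop-pointwise}
For the field $X$ of Section \ref{sec-field} and every holomorphic
$F\not\equiv0$, we have that
\[
(u-1)^2+\Dv X\ge1-K=0.051505\ldots
\]
almost everywhere.
\end{prop}

\begin{proof}
The last two lemmas show that $q_*>0$. By Lemma \ref{lem-square} and
\eqref{eq-Lambda}, it is enough to prove $|R|^2\le4q_*\Lambda_*$. Put
\[
Y=s/m^5,\qquad E=(32-17.3m)m^{10},
\]
so that $Y$ decreases and $E$ increases with $m$. By \eqref{eq-M}, it suffices
that
\begin{equation}\label{eq-final}
(MY+E)^2\le4q_*(0.95\,Y^2+1.72).
\end{equation}

\noindent{\sc Case I}: $m\le0.7$. Here $E^2/1.72<0.2$. By the Cauchy--Schwarz
inequality, \eqref{eq-final} follows from $(M^\sharp)^2/0.95+0.2\le4q^\flat$.
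This holds at the nodes $0,0.1,\ldots,0.7$ of Table \ref{tab-2}, and so between
them by convexity.
\medskip

\noindent{\sc Case II}: $m\ge0.7$. Lemmas \ref{lem-outer} and \ref{lem-inner}
give the bounds below. The last two columns are the two sides of
\eqref{eq-final} evaluated at these bounds, rounded up and down, respectively.
\[
\begin{array}{c|cccc|rr}
m&M\le&q_*\ge&Y\le&E\le&\text{left}&\text{right}\\ \hline
{[0.70,0.80]}&22.2&127&4.943&1.95&12474&12665\\
{[0.80,0.85]}&23.0&120&2.025&3.41&2499&2695\\
{[0.85,0.90]}&23.7&114&1.280&5.73&1301&1494\\
{[0.90,0.93]}&25.0&84&0.777&7.71&737&770\\
{[0.93,0.96]}&26.2&80&0.548&10.24&606&641\\
{[0.96,0.98]}&27.0&77&0.351&12.30&475&565\\
{[0.98,1.00)}&27.8&73&0.223&14.70&437&516
\end{array}
\]
In each row, the listed values satisfy $M^2\ge3.8\,q_*$. So with $M,q_*,E$
fixed at these values, the left-hand side minus the right-hand side increases
with $Y\ge0$, and it was enough to test the largest $Y$.
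\end{proof}

\subsection{From the pointwise estimate to the density}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $L=\log\frac1{1-r^2}$ be large, let $f$ be a polynomial, and put
\[
I=\int_{\D(0,r)}\Phi_f(z)\frac{\diff A(z)}{1-|z|^2}.
\]
We shall show that $I\ge(1-K)L-\Ordo(\sqrt L)$, uniformly in $f$. We may assume
that $I\le L$ and $f\not\equiv0$.

Substitute $z=\exp(\imag\zeta)$, and let $F(\zeta)=2zf(z)$. Then $F$, $u$ and
$X$ are $2\pi$-periodic in $x$, so we work on the cylinder, with the measure
$\diff\mu=\diff x\diff y/(2\pi y)$. We have
\[
(1-|z|^2)|f(z)|=\frac{\sinh y}{y}\,u,\qquad
\frac{\diff A(z)}{1-|z|^2}=\frac{2y}{\exp(2y)-1}\,\diff\mu.
\]
On the band $\mathcal S=\{\log\frac1r<y<1/L\}$, both factors are $1+\Ordo(1/L)$,
and $\mu(\mathcal S)=L-\Ordo(\log L)$. Since $I\le L$, it follows that
\[
\int_{\mathcal S}u^2\diff\mu=\Ordo(L),\qquad
I\ge\int_{\mathcal S}(u-1)^2\diff\mu-\Ordo(1).
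\]
Choose a function $\eta(y)$, piecewise linear in $\log y$ and supported in
$2\log\frac1r\le y\le\frac1{2L}$, such that
\[
0\le\eta\le1,\qquad|\nabla\eta|\le L^{-1/2},\qquad
\int\eta\,\diff\mu\ge L-\Ordo(\sqrt L).
\]
The Cauchy estimates on the Euclidean disks with center $\zeta$ and radius
$y/2$ give
\[
\int_{\operatorname{supp}\eta}\mathcal J^2\diff\mu
\le C\int_{\mathcal S}u^2\diff\mu=\Ordo(L).
\]
So by Lemma \ref{lem-reg},
\[
\int\eta\,\Dv X\,\diff\mu=-\int\nabla\eta\cdot X\,\diff\mu=\Ordo(\sqrt L).
\]
We now multiply the inequality of Proposition \ref{prop-pointwise} by $\eta$
and integrate:
\[
I\ge\int\eta\,(u-1)^2\diff\mu-\Ordo(1)\ge(1-K)L-\Ordo(\sqrt L).
\]
Hence $\rH\ge1-K>0.0515$.
\end{proof}

\end{document}
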